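\documentclass[12pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{stheorem}{Theorem}[section]
\newtheorem{slemma}[stheorem]{Lemma}
\newtheorem{sproposition}[stheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ssetting}[stheorem]{Setting}
\newtheorem{sremark}[stheorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gX}{\mathfrak{X}}
\newcommand{\gY}{\mathfrak{Y}}
\newcommand{\gZ}{\mathfrak{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title[Twisted flag varieties]{A short proof of the local-global principle
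for twisted flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local-global principle of Gille and Parimala
for twisted flag varieties over a semiglobal field. It rests on the
contraction principle and on an equivariant Hensel lemma.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a complete discrete valuation ring, $t$ a uniformizer,
$K$ the fraction field and $k$ the residue field, of characteristic
$p \geq 0$. We fix a smooth projective geometrically integral $K$--curve
$X$ and put $F=K(X)$. Our purpose is to give a simpler proof of the
following theorem of Gille and Parimala \cite[th.~1.1]{GP}.

\begin{stheorem}[see Th.~\ref{thm_main}] \label{thm_intro}
Let $Z$ be a twisted flag variety of a reductive $F$--group $G$. Suppose
that $p$ does not divide $|\Aut(\Phi)|$, where $\Phi$ is the absolute root
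system of $G_{ad}$. Then $Z$ has an $F$--point if and only if it has an
$F_v$--point for every discrete valuation $v$ of $F$ arising from a model
of $X$.
\end{stheorem}

The proof shows that it is enough to test the components of the closed
fiber of a single model, which depends only on $G$.

For $p$-adic $K$, the principle was conjectured by Colliot-Th\'el\`ene,
Parimala and Suresh, who treated quadrics \cite[th.~3.1]{CTPS}. Reddy and
Suresh treated generalized Severi--Brauer varieties \cite{RS}. For quadratic
forms, Becher, Grimm and Gupta \cite{BGG} recently showed that the
valuations attached to closed fibers suffice.

The proof in \cite{GP} has two halves. The patching half is a factorization
theorem for Kneser--Tits subgroups; it uses elementary subgroups,
$R$-equivalence and the implicit function theorem in Banach spaces. The
local half produces points over the patches; it uses reduction to a finite
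structure group \cite{CGR}, purity for torsors, embedded resolution,
Abhyankar's lemma through the theory of loop torsors \cite{Gi}, and the
approximation result \cite[prop.~5.8]{HHK2}. We keep the division in two
halves. Of the tools just listed we keep only the reduction to a finite
group, which we prove by a short cocycle computation, and resolution of
surfaces in its non-embedded form. Two observations make this possible.

\smallskip

(1) \emph{Patching needs no group.} Any geometrically integral variety which
is rational over the patches has an $F$--point (Th.~\ref{thm_patch}). One
applies the contraction principle to the transition map between two
birational charts.

\smallskip

(2) \emph{The ramification of $G$ need not be examined.} We work on a regular
model of a splitting field of $G$. After one blow-up, its reduced closed
fiber is partitioned into two regular curves. The local points specialize to
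these curves, and one Hensel lemma lifts them to all the patches
(Prop.~\ref{prop_local}).

\smallskip

To our knowledge these observations are new, but they build on known ideas.
The patches and Lemmas \ref{lem_fields} and \ref{lem_finite} are due to
Harbater and Hartmann \cite{HH}. Successive approximation combined with the
density of one patch is the method of Harbater, Hartmann and Krashen, who
apply it to the multiplication of a rational group
\cite[th.~2.5, th.~3.2]{HHK}. Proposition \ref{prop_tame} is in substance a
case of the theorem of Chernousov, Gille and Reichstein \cite{CGR}, and the
finite group in its proof appears in \cite[\S 3]{GP2}. Specializing a fixed
point repeatedly and lifting it back is the idea of Gille's fixed point
theorem \cite[th.~3.1]{Gi}, which follows Gille--Pianzola
\cite[th.~7.1]{GPi}. None of these results is assumed below.

Section \ref{sec_patch} proves the patching theorem. Section \ref{sec_tame}
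presents $Z$ as a tame twist of a smooth projective scheme and proves the
Hensel lemma. Section \ref{sec_main} constructs the model and concludes.

\bigskip

\noindent{\bf Conventions and notation.}
$(a)$ A \emph{model} of a finite extension $L$ of $F$ is a normal integral
flat projective $T$--scheme $\gX$ with function field $L$. We write
$\cV(\gX)$ for the finite set of discrete valuations of $L$ attached to the
irreducible components of the closed fiber. Since $T$ is excellent, Lipman's
theorem applies: by repeatedly blowing up the reduced singular locus of a
model and normalizing, one reaches a regular model \cite{Li},
\cite[th.~8.3.44]{Liu}. This process is canonical, so group actions lift, and
it can only enlarge $\cV(\gX)$.

\smallskip

\noindent $(b)$ Reductive groups are connected, and $F_s$ is a separable
closure of $F$. As in \cite{GP}, the twisted flag varieties of $G$ are the
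varieties $Z=\Par_I(G)=\Par_I(G_{ad})$ of parabolic subgroups of a
Galois-stable type $I$. They are geometrically integral. If $Z$ has a point
over a field $\kappa \supset F$, then $Z_\kappa=G_\kappa/P$ for a parabolic
$\kappa$--subgroup $P$. Its big cell is an affine space, so $Z_\kappa$ is
$\kappa$--rational \cite[th.~21.20]{Bo}.

\section{Patching and rational varieties} \label{sec_patch}

\subsection{The patches} \label{subsec_patches}
Let $x \in F$ be transcendental over $K$, so that $F$ is finite over
$E=K(x)$. The $t$-adic completion of $T[[x]][x^{-1}]$ is
\[
R_0=\Bigl\{ \sum_{j \in \ZZ} a_j x^j \ \Big| \ a_j \in T, \
a_j \to 0 \text{ as } j \to -\infty \Bigr\},
\]
a complete discrete valuation ring with uniformizer $t$. It contains
$R_1=T[[x]]$ and the $t$-adic completion $R_2$ of $T[x^{-1}]$. The polar part
\[
\pi: R_0 \to R_0, \qquad
\sum_{j \in \ZZ} a_jx^j \mapsto \sum_{j<0} a_jx^j,
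\]
is a $T$--linear projector, with kernel $R_1$ and image contained in $R_2$.

For $i=0,1,2$, let $E_i$ be the fraction field of $R_i$ and put
$F_i=F \otimes_E E_i$. An adic completion of an excellent ring is a regular
morphism \cite[IV.7.8.3(v)]{EGA}, so $E_0/E$ is separable. Each $F_i$ is
therefore a finite product of fields, which we call its factors. We give
$F_0$ its topology of finite dimensional $E_0$--vector space.

\begin{slemma} \label{lem_fields}
The ring $F_1$ is dense in $F_0$, and $F_1 \cap F_2=F$.
\end{slemma}

\begin{proof}
By taking a basis of $F$ over $E$, we reduce to the same assertions for
the $E_i$. The subring $R_1[x^{-1},t^{-1}]$ of $E_1$ is dense in $E_0$. By
Weierstrass preparation, every element of $R_1$ (resp.\ $R_2$) is a unit
times an element of $T[x]$ (resp.\ $T[x^{-1}]$). Given
$f \in E_1 \cap E_2$, there is thus a nonzero $q \in T[x,x^{-1}]$ such that
$qf \in R_1[x^{-1}] \cap R_2[x]=T[x,x^{-1}]$. Hence $f \in E$.
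\end{proof}

\subsection{Using the contraction principle}

\begin{stheorem} \label{thm_patch}
Let $Z$ be a geometrically integral $F$--variety which is rational over each
factor of $F_1$ and of $F_2$. Then $Z(F) \neq \emptyset$.
\end{stheorem}

\begin{proof}
After shrinking $Z$ we may assume that it is affine. Then
$Z(F)=Z(F_1) \cap Z(F_2)$ inside $Z(F_0)$, by Lemma \ref{lem_fields}. Put
$d=\dim Z$. For $i=1,2$, there are a dense open subscheme
$Z_i \subset Z_{F_i}$ and an open immersion $u_i: Z_i \to \Aff^d_{F_i}$.
Over $F_0$ we get a transition map
\[
g=u_1 \circ u_2^{-1}: \
U=u_2\bigl(Z_{1,F_0} \cap Z_{2,F_0}\bigr) \longrightarrow \Aff^d_{F_0}.
\]
It is an open immersion, and the open set $U \subset \Aff^d_{F_0}$ is
nonempty over each factor of $F_0$ because $Z$ is geometrically integral.
It is enough to find
\begin{equation} \label{eq_goal}
y \in U(F_0) \quad \text{with} \quad y \in F_2^d \quad \text{and} \quad
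g(y) \in F_1^d .
\end{equation}
Indeed, as $F_0$ is faithfully flat over $F_1$ and $F_2$, the points $g(y)$
and $y$ then lie in $u_1(Z_1)$ and $u_2(Z_2)$ respectively, and
$u_1^{-1}(g(y))=u_2^{-1}(y)$ belongs to $Z(F_1) \cap Z(F_2)$.

An $E$--basis of $F^d$ identifies $F_i^d$ with $E_i^e$ for $i=0,1,2$, where
$e=d\,[F:E]$. We give $F_0^d=E_0^e$ the maximum norm and let $\pi$ act on
$R_0^e$ coordinatewise. We are free to compose $u_i$ with an affine
automorphism of $\Aff^d_{F_i}$, and we do so three times.

First, over each factor of $F_0$, the points of $F^d$ outside $U$ satisfy a
nonzero polynomial equation, hence also one with coefficients in $F$. Since
$F$ is infinite, some point of $F^d$ lies in $U(F_0)$. Translating $u_2$, we
arrange that $0 \in U(F_0)$.

Next, we write $g(y)-g(y')=J(y,y')\,(y-y')$, where $J$ is a matrix of
functions which are regular near $(0,0)$. The matrix $J(0,0)$ is the
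Jacobian of $g$ at $0$, so it is invertible. By Lemma \ref{lem_fields},
$\GL_d(F_1)$ is dense in $\GL_d(F_0)$. Composing $u_1$ with an element of
$\GL_d(F_1)$ close to $J(0,0)^{-1}$, we arrange that $J(0,0)-1$ has operator
norm less than $\frac12$. By continuity of $J$, there is a ball
$\Delta=t^mR_0^e \subset U(F_0)$, with $m \geq 0$, on which $h(y)=g(y)-y$
satisfies
\begin{equation} \label{eq_lip}
\| h(y)-h(y') \| \leq \tfrac12 \, \| y-y' \| .
\end{equation}

Finally, translating $u_1$ by an element of $F_1^d$ close to $-g(0)$, we
arrange that $h(0) \in \Delta$. This does not affect \eqref{eq_lip}, so now
$h(\Delta) \subset \Delta$.

Being $T$--linear, $\pi$ does not increase norms. Thus
$y \mapsto -\pi(h(y))$ is a contraction of the complete metric space
$\Delta$. Its fixed point $y$ lies in the image of $\pi$, so $y \in R_2^e$
and $\pi(y)=y$. It follows that $\pi(g(y))=y+\pi(h(y))=0$, that is,
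$g(y) \in R_1^e$. This proves \eqref{eq_goal}.
\end{proof}

\section{Around tame descent} \label{sec_tame}

\begin{ssetting} \label{setting}
We are given a finite Galois extension $L/F$ with group $\Gamma$, and a
$\Gamma$--stable finite $T$--subalgebra $T' \subset L$ containing an element
$\theta$ such that $\sum_{\sigma \in \Gamma} \sigma(\theta)=1$.
\end{ssetting}

A \emph{$\Gamma$--scheme} is a $T'$--scheme with an action of $\Gamma$
compatible with the action on $T'$. For $\Gamma$--schemes $V$ and $\gZ$, the
group $\Gamma$ acts on the set $\gZ(V)$ of $T'$--morphisms $V \to \gZ$, and
$\gZ(V)^\Gamma$ is the set of equivariant ones.

\subsection{Lifting fixed points}

\begin{slemma} \label{lem_hensel}
In Setting \ref{setting}, let $\gZ$ and $\Spec(B)$ be $\Gamma$--schemes.
Assume that $\gZ$ is smooth and projective over $T'$, and that $B$ is
noetherian and complete with respect to a $\Gamma$--stable ideal $\ga$. Then
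$\gZ(B)^\Gamma \to \gZ(B/\ga)^\Gamma$ is onto.
\end{slemma}

\begin{proof}
We have $\gZ(B)=\varprojlim \gZ(B/\ga^m)$ \cite[III.5.4.1]{EGA}, so it is
enough to lift a point $z \in \gZ(B/\ga^m)^\Gamma$, $m \geq 1$, to
$\gZ(B/\ga^{m+1})^\Gamma$. By smoothness, the lifts of $z$ to
$\gZ(B/\ga^{m+1})$ form a nonempty affine space under the $T'$--module
$\Hom(z^*\Omega^1_{\gZ/T'},\ga^m/\ga^{m+1})$. The group $\Gamma$ acts on this
affine space, compatibly with its semilinear action on the module. If $z'$
is any lift, the barycenter of the points $\sigma(z')$ with weights
$\sigma(\theta)$ is a lift fixed by $\Gamma$.
\end{proof}

\subsection{Flag varieties as tame twists}

\begin{sproposition} \label{prop_tame}
Let $G$ be a reductive $F$--group with absolute root system $\Phi$, and
assume that $p$ does not divide $n=|\Aut(\Phi)|$. There are $L$ and $T'$ as
in Setting \ref{setting} with the following property. For each twisted flag
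variety $Z$ of $G$, there is a $\Gamma$--scheme $\gZ$, smooth and projective
over $T'$, such that
\begin{equation} \label{eq_descent}
Z(A)=\gZ(L \otimes_F A)^\Gamma \quad \text{for every $F$--algebra $A$.}
\end{equation}
\end{sproposition}

\begin{proof}
We may assume that $G$ is adjoint and nontrivial. Then $n$ is even, since
$-1 \in \Aut(\Phi)$, so $2n$ is invertible in $T$. Let $G_0$ be the split
adjoint $\ZZ$--group of type $\Phi$, let $S_0$ be a split maximal torus, and
let $N$ be the group scheme of automorphisms of the pair $(G_0,S_0)$. For
every domain $R$, the isomorphism theorem for split groups
\cite[XXIII.4.1, XXIV.2]{SGA3} gives an exact sequence
\[
1 \to S_0(R) \to N(R) \to \Aut(\Phi) \to 1 .
\]
Hence the image $W$ of $N(\ZZ)$ in $N(F_s)$ maps onto $\Aut(\Phi)$, and
$W \cap S_0(F_s)$ is killed by $2$. The elements of $W$ are fixed by
$\Gal(F_s/F)$.

Choose a maximal $F$--torus $S \subset G$ and an isomorphism
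$\psi: (G_0,S_0)_{F_s} \to (G,S)_{F_s}$. We write the cocycle
$c_\sigma=\psi^{-1} \circ \sigma(\psi) \in N(F_s)$ as
\[
c_\sigma=s_\sigma w_\sigma, \qquad s_\sigma \in S_0(F_s), \quad
w_\sigma \in W .
\]
The element $s_\sigma^2$ depends only on $c_\sigma$. Through $\psi$, the
Galois module $S(F_s)$ becomes $S_0(F_s)$ with the action
$\sigma * s=w_\sigma \, \sigma(s) \, w_\sigma^{-1}$. The identity
\[
c_{\sigma\tau}=c_\sigma \, \sigma(c_\tau)
=s_\sigma \, (\sigma * s_\tau) \, w_\sigma w_\tau
\]
shows that $\sigma \mapsto s_\sigma^2$ is a cocycle with values in this
module. The torus $S$ is split by a Galois extension whose group embeds in
$\Aut(\Phi)$, so $n$ kills $H^1(F,S)$ by Hilbert 90 and corestriction. Thus
$s_\sigma^{2n}=b \, (\sigma * b)^{-1}$ for some $b \in S_0(F_s)$ and all
$\sigma$. Choose $a \in S_0(F_s)$ with $a^{2n}=b$. Replacing $\psi$ by
$\psi \circ \mathrm{int}(a)$ replaces $s_\sigma$ by
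$a^{-1}s_\sigma \, (\sigma * a)$, so we may assume that $s_\sigma^{2n}=1$.
The cocycle $c$ now takes its values in the finite group
\[
H=\{ s \in S_0(F_s) \mid s^{2n}=1 \} \cdot W,
\]
whose order $(2n)^{\dim S} \, n$ is invertible in $T$.

Let $T'$ be the ring of integers of the unramified extension
$K'=K(\mu_{2n}) \subset F_s$, so that $H \subset N(T')$. Let $L \supset K'$
be the fixed field of the kernel of the homomorphism
\[
\Gal(F_s/F) \to H \rtimes \Gal(K'/K), \qquad
\sigma \mapsto (c_\sigma, \sigma|_{K'}),
\]
and put $\Gamma=\Gal(L/F)$. The map $\Gamma \to \Gal(K'/K)$ is onto because
$K$ is algebraically closed in $F$, and its kernel $\Gamma_0$ embeds in $H$.
Since $T'/T$ is unramified, some $\theta_0 \in T'$ has trace $1$ in $T$. Then
$\theta=\theta_0/|\Gamma_0|$ is as required in Setting \ref{setting}.

The isomorphism $\psi$ is defined over $L$. It identifies $Z_L$ with
$\Par_I(G_0)_L$, for a type $I$ preserved by all the $c_\sigma$, and it
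carries the Galois action on points to $z \mapsto c_\sigma \cdot \sigma(z)$.
Since $c_\sigma \in N(T')$, the same formula makes $\gZ=\Par_I(G_0)_{T'}$ a
$\Gamma$--scheme. It is smooth and projective over $T'$
\cite[XXVI.3]{SGA3}, and \eqref{eq_descent} holds by Galois descent.
\end{proof}

\section{From discrete valuations to patches} \label{sec_main}

\subsection{Choice of a model}

\begin{slemma} \label{lem_model}
Let $L/F$ be a finite Galois extension with group $\Gamma$. There are a
model $\gY$ of $L$ to which the action of $\Gamma$ extends, with reduced
closed fiber $C$, and a $\Gamma$--stable union $D$ of irreducible components
of $C$, such that $D$ and $C \setminus D$ are regular.
\end{slemma}

\begin{proof}
Normalize a model of $F$ in $L$ and apply Lipman's theorem. This gives a
regular model $\gY_0$ of $L$ with an action of $\Gamma$. The singular points
of its reduced closed fiber $C_0$ form a finite $\Gamma$--stable set. Let
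$\gY$ be the blow-up of $\gY_0$ at these points and let $D$ be the
exceptional divisor. Then $D$ is a disjoint union of projective lines over
fields, and $C \setminus D$ is isomorphic to the regular locus of $C_0$.
\end{proof}

\begin{slemma} \label{lem_finite}
Let $\gX$ be a model of $F$ and let $\Sigma$ be a finite set of closed
points of $\gX$. There is an $x \in F$ which defines a finite surjective
morphism $\gX \to \PP^1_T$ sending $\Sigma$ to the point $o$ given by
$t=x=0$.
\end{slemma}

\begin{proof}
Write $\gX=\Proj(A)$. By homogeneous prime avoidance, some homogeneous
$f_0 \in A$ of positive degree vanishes on $\Sigma$ but at no generic point
of the closed fiber. Likewise, some homogeneous $f_1$ of positive degree
vanishes at none of the finitely many zeros of $f_0$ in the closed fiber.
Passing to powers, we may assume that the degrees agree. As $\gX$ is proper
over $T$, the elements $f_0$ and $f_1$ have no common zero on $\gX$. So
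$x=f_0/f_1$ defines a morphism $\gX \to \PP^1_T$. It is affine and proper,
hence finite, and it is surjective since $\dim \gX=2$.
\end{proof}

\subsection{Specializing and lifting}

\begin{sproposition} \label{prop_local}
In Setting \ref{setting}, there are a model $\gX$ of $F$ and an element
$x \in F$, with patches $F_1,F_2$ as in \S \ref{subsec_patches}, which have
the following property. Let $Z$ be an $F$--variety satisfying
\eqref{eq_descent} for a $\Gamma$--scheme $\gZ$ which is smooth and
projective over $T'$. If $Z(F_v) \neq \emptyset$ for all $v \in \cV(\gX)$,
then $Z(F_1)$ and $Z(F_2)$ are nonempty.
\end{sproposition}

\begin{proof}
Take $\gY$, $C$, $D$ as in Lemma \ref{lem_model}. Since $\gY$ is normal and
$T'$ is integral over $T$, the model $\gY$ is a $\Gamma$--scheme. So is the
regular curve
\[
C^*=D \sqcup (C \setminus D).
\]
The map $C^* \to C$ is a bijective monomorphism which preserves residue
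fields. It is an isomorphism over the complement of the finite set
$\Sigma=D \cap \overline{C \setminus D}$.

The quotient $\gX=\gY/\Gamma$ is a model of $F$. We choose $x$ by applying
Lemma \ref{lem_finite} to the image of $\Sigma$ in $\gX$. The composite
$\varphi: \gY \to \gX \to \PP^1_T$ is then finite and $\Gamma$--invariant,
and $\Sigma \subset \varphi^{-1}(o)$.

\smallskip

\noindent{\it Specializing.} The valuations $w \in \cV(\gY)$ are exactly the
extensions to $L$ of the valuations $v \in \cV(\gX)$, so
$L \otimes_F \prod_v F_v=\prod_w L_w$. Let $\cO_w$ be the valuation ring of
$L_w$ and $\kappa_w$ its residue field. The $\kappa_w$ are the function
fields of the components of the regular curve $C^*$. Using
\eqref{eq_descent}, and twice the valuative criterion of properness, we get a
map
\[
\textstyle
\prod_v Z(F_v)=\gZ\bigl(\prod_w L_w\bigr)^\Gamma
=\gZ\bigl(\prod_w \cO_w\bigr)^\Gamma \longrightarrow
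\gZ\bigl(\prod_w \kappa_w\bigr)^\Gamma=\gZ(C^*)^\Gamma .
\]
Our assumption therefore provides an equivariant morphism $C^* \to \gZ$.

\smallskip

\noindent{\it Lifting.} For $i=1,2$, consider the $\Gamma$--scheme
$\Spec(B_i)=\gY \times_{\PP^1_T} \Spec(R_i)$. Since $B_i$ is finite over
$R_i$, it is noetherian and complete with respect to the $\Gamma$--stable
ideal $\ga_i$, where $\ga_1=\sqrt{(t,x)B_1}$ and $\ga_2=\sqrt{tB_2}$. We have
\[
\Spec(B_1/\ga_1)=\varphi^{-1}(o)_{\mathrm{red}}, \qquad
\Spec(B_2/\ga_2)=C \setminus \varphi^{-1}(o).
\]
The first scheme is a finite set of reduced points of $C$, and the second is
open in $C \setminus \Sigma$. So both inclusions into $C$ factor through
$C^*$, uniquely and hence equivariantly. Composing with $C^* \to \gZ$ shows
that $\gZ(B_i/\ga_i)^\Gamma \neq \emptyset$, and Lemma \ref{lem_hensel} gives
$\gZ(B_i)^\Gamma \neq \emptyset$. Finally, the equivariant homomorphism
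\[
B_i \longrightarrow B_i \otimes_{R_i} E_i=L \otimes_E E_i=L \otimes_F F_i
\]
and \eqref{eq_descent} show that $Z(F_i) \neq \emptyset$.
\end{proof}

\subsection{The local-global principle}
We can now prove Theorem \ref{thm_intro}, in a slightly more precise form.

\begin{stheorem} \label{thm_main}
Let $G$ be a reductive $F$--group with absolute root system $\Phi$, and
suppose that $p$ does not divide $|\Aut(\Phi)|$. There is a regular model
$\gX'$ of $F$ such that, for every twisted flag variety $Z$ of $G$, the
following are equivalent:

\smallskip

(i) $Z(F) \neq \emptyset$;

\smallskip

(ii) $Z(F_v) \neq \emptyset$ for every discrete valuation $v$ arising from a
model of $X$;

\smallskip

(iii) $Z(F_v) \neq \emptyset$ for every $v$ in the finite set $\cV(\gX')$.
\end{stheorem}

\begin{proof}
Take $L$ and $T'$ from Proposition \ref{prop_tame}, then $\gX$ and $x$ from
Proposition \ref{prop_local}, and let $\gX'$ be the Lipman resolution of
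$\gX$. Clearly (i) implies (ii) and (ii) implies (iii). Assume (iii). Since
$\cV(\gX) \subset \cV(\gX')$, the two propositions show that $Z$ has a point
over each factor of $F_1$ and of $F_2$. By convention $(b)$, it is rational
over each of these fields. Theorem \ref{thm_patch} yields (i).
\end{proof}

\begin{sremark}
The hypothesis on $p$ enters only in Proposition \ref{prop_tame}, and we do
not address whether it can be removed. The rest of the proof applies to any
geometrically integral variety of the form \eqref{eq_descent} which is
rational over every field over which it has a point.
\end{sremark}

\end{document}
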